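\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nolistsep}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\lE}{\mathbb E^{\log}}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
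\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\Hrat}{\mathcal H_{\mathrm{rat}}}
\newcommand{\srat}{\sigma_{\mathrm{rat}}}
\newcommand{\spr}{\widetilde\sigma_{\mathrm{pr.rat}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bfseries Entropy and the joint ergodicity\\ of additive and multiplicative actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charamaras proved that an ergodic transformation $T$ and a pretentiously ergodic, finitely generated multiplicative action $S$ are jointly ergodic exactly when their rational spectra meet trivially. We find all the multiplicative actions for which this criterion is valid: they are those whose entropy along the intervals $\{1,\dots,N\}$ vanishes. For logarithmic averages, and for Ces\`aro averages along a set of scales of logarithmic density one, we classify all pairs. Every conjugate of $T$ is jointly ergodic with $S$ if and only if the spectral condition holds and one of the two actions has zero entropy. For commuting actions no entropy assumption is needed. As an application, $n$ and the sum of the prime factors of $n$ are jointly ergodic iterates for any two ergodic transformations.
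\end{abstract}

\tableofcontents

\section{Introduction}

A recurring theme of multiplicative number theory is that a multiplicative function should correlate with a sequence of additive origin only for a local reason. The model is Daboussi's theorem, by which no bounded multiplicative function correlates with $e(n\beta):=e^{2\pi i n\beta}$ for irrational $\beta$. Bergelson and Richter \cite{BR} studied this principle in topological dynamics, and Charamaras \cite{Cha} studied it for measure-preserving actions. Here we ask how far it extends in the latter setting.

Throughout, $(X,\mu)$ is a standard probability space, transformations are invertible and measure-preserving, and partitions are finite and measurable. We put $[N]=\{1,\dots,N\}$, and write $\E_{n\le N}$ and $\lE_{n\le N}$ for the averages over $[N]$ with weights $1$ and $1/n$. The letter $p$ denotes a prime.

\begin{Definition}
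A \emph{multiplicative action} is a sequence $S=(S_n)_{n\in\N}$ of transformations with $S_{nm}=S_nS_m$. It is \emph{finitely generated} if there are only finitely many distinct $S_p$. It is \emph{pretentiously ergodic} if $\E_{n\le N}S_nG\to\int G\,d\mu$ in $L^2$ for every $G\in L^2$, where $S_nG=G\circ S_n$. A transformation $T$ and the action $S$ are \emph{jointly ergodic} if, for all $F,G\in L^\infty$,
\begin{equation}\label{JE}
A_N(F,G):=\E_{n\le N}\,T^nF\cdot S_nG\longrightarrow\int F\,d\mu\int G\,d\mu\qquad\text{in }L^2.
\end{equation}
\end{Definition}

This definition of pretentious ergodicity is the one in \cite{CKT}. For finitely generated actions it agrees with the original one, by \cite[Theorem A]{Cha}.

Let $\srat(T)$ be the set of rational $\beta\in[0,1)$ such that $e(\beta)$ is an eigenvalue of $T$. Let $\spr(S)$ consist of $0$ and the reduced fractions $r/q\in(0,1)$ for which there are a primitive Dirichlet character $\chi$ modulo $q$ and a non-zero $G\in L^2$ with $\sum_p\|S_pG-\chi(p)G\|_2^2/p<\infty$. The absence of local obstructions is the condition
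\begin{equation}\label{spec}
\srat(T)\cap\spr(S)=\{0\}.
\end{equation}

\begin{Theorem}[Charamaras {\cite[Theorem B]{Cha}}]\label{old}
Let $T$ be ergodic and let $S$ be pretentiously ergodic and finitely generated. Then $T$ and $S$ are jointly ergodic if and only if \eqref{spec} holds.
\end{Theorem}

No commutativity is assumed here. Xiao \cite{Xiao} later treated several polynomial iterates together with $S_n=R^{\Omega(n)}$, and Charamaras, Koutsogiannis and Tsinas \cite{CKT} proved mean convergence for several commuting finitely generated actions. Frantzikinakis \cite{Fra} obtained decomposition theorems for general actions and applied them to two-parameter averages. As far as we know, finite generation has been assumed in all versions of Theorem~\ref{old} for general ergodic $T$.

\subsection{Actions of zero entropy}

For a partition $\xi$ and a finite set $\Lambda\subseteq\N$, write $\xi_\Lambda=\bigvee_{n\in\Lambda}S_n^{-1}\xi$. For a partition named $\alpha$ we use $T$ instead, so that $\alpha_\Lambda=\bigvee_{n\in\Lambda}T^{-n}\alpha$.

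\begin{Definition}
Put
\[
h_N(S,\xi)=\frac1NH(\xi_{[N]}),\qquad h(S,\xi)=\limsup_{N\to\infty}h_N(S,\xi).
\]
We say that $S$ has \emph{zero entropy} if $h(S,\xi)=0$ for every $\xi$, and \emph{positive entropy} otherwise. An infinite set $\cN\subseteq\N$ is \emph{regular} for $S$ if $h_N(S,\xi)\to h(S,\xi)$ along $\cN$ for every $\xi$.
\end{Definition}

This is a sequence entropy in the sense of Kushnirenko \cite{Kus}. It differs from the usual entropy of a $(\Q_+,\times)$-action, because the sets $[N]$ are not F\o lner sets in that group.

\begin{Example}
The following actions have zero entropy.
\begin{enumerate}[label=(\alph*)]
\item $S_n=R_1^{a_1(n)}\cdots R_k^{a_k(n)}$, where the $R_i$ commute and the $a_i:\N\to\Z$ are completely additive with $|a_i(p)|\le p^C$ (Lemma~\ref{poly}). The finitely generated actions are the case $a_i(p)\in\{0,1\}$.
\item Rotations $z\mapsto f(n)z$ by any completely multiplicative $f:\N\to\mathbb S^1$, and the dilations $x\mapsto nx$ of the solenoid $\widehat\Q$. Partitions built from arcs have polynomial complexity, and this suffices by \eqref{Rokhlin}.
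\end{enumerate}
The Bernoulli shift on $\{0,1\}^{\Q_+}$ has positive entropy.
\end{Example}

Our first result replaces finite generation in Theorem~\ref{old} by the weakest possible hypothesis on $S$.

\begin{Main}[The range of the spectral criterion]\label{A}
Let $S$ be a pretentiously ergodic multiplicative action on $(X,\mu)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S$ has zero entropy, then an ergodic transformation $T$ of $(X,\mu)$ is jointly ergodic with $S$ if and only if \eqref{spec} holds.
\item If $S$ has positive entropy, then some Bernoulli transformation $T$ of $(X,\mu)$ is not jointly ergodic with $S$, although it satisfies \eqref{spec}.
\end{enumerate}
\end{Main}

For the Bernoulli shift on $\{0,1\}^{\Q_+}$, part (ii) follows by permuting coordinates as in Berend's example \cite{Ber}; see also \cite[Section 1.2]{CKT}. The point of (ii) is that it covers every action of positive entropy.

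\subsection{Arbitrary multiplicative actions}

When $S$ has positive entropy, one can still hope for joint ergodicity by restricting $T$. A \emph{conjugate} of $T$ is a transformation $\phi^{-1}T\phi$ with $\phi\in\mathrm{Aut}(X,\mu)$.

\begin{Main}[Classification of pairs]\label{B}
Let $S$ be pretentiously ergodic. There is a set $\cN\subseteq\N$ of logarithmic density one, depending only on $S$, such that the following are equivalent for every ergodic $T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \eqref{spec} holds, and at least one of $T$ and $S$ has zero entropy.
\item Every conjugate of $T$ satisfies \eqref{JE} as $N\to\infty$ along $\cN$.
\item Every conjugate of $T$ satisfies \eqref{JE} with $\lE_{n\le N}$ in place of $\E_{n\le N}$.
\end{enumerate}
\end{Main}

The zero entropy case for $T$ is akin to the logarithmic Sarnak conjecture for ergodic weights, proved by Frantzikinakis and Host \cite{FH18}. It is also akin to their convergence theorem for non-commuting transformations \cite{FH23}. In several situations no scales have to be discarded.

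\begin{Main}[Convergence at all scales]\label{C}
Let $T$ be ergodic and $S$ pretentiously ergodic. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ commutes with every $S_n$.
\item There is a refining sequence of partitions generating the $\sigma$-algebra, each member $\alpha$ of which satisfies $H(\alpha_{[N]})=O_\alpha(N^{1-\theta})$ for some $\theta=\theta(\alpha)>0$.
\item $T$ has zero entropy and $\N$ is regular for $S$.
\end{enumerate}
Then $T$ and $S$ are jointly ergodic if and only if \eqref{spec} holds.
\end{Main}

Hypothesis (b) holds for interval exchanges and for time-one maps of horocycle flows on compact surfaces. We have not been able to decide whether one may always take $\cN=\N$ in Theorem~\ref{B}. The open case is that in which $T$ has zero entropy but fails (b), and $\N$ is not regular for $S$. Such actions $S$ exist (Remark~\ref{besic}).

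The positive statements all come from the next theorem, which does not need pretentious ergodicity. Let $\Hrat$ be the closed span of the eigenfunctions of $T$ whose eigenvalues are roots of unity.

\begin{Theorem}\label{char}
Let $T$ be ergodic, let $S$ be a multiplicative action, let $F\in L^2$ be orthogonal to $\Hrat$, and let $G\in L^\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S$ has zero entropy, or if \textup{(a)} or \textup{(b)} holds, then $\|A_N(F,G)\|_2\to0$.
\item If $T$ has zero entropy, then $\|A_N(F,G)\|_2\to0$ along every set that is regular for $S$.
\end{enumerate}
\end{Theorem}

\subsection{An application of Theorem \ref{A}}

Theorem~\ref{old} was applied in \cite{Cha} to the iterates $n$ and $\Omega(n)$. We can now allow additive functions that are unbounded on the primes.

\begin{Corollary}\label{sopfr}
Let $a(n)$ be the sum of the prime factors of $n$, counted with multiplicity. For any ergodic transformations $T_1,T_2$ of $(X,\mu)$, commuting or not, and any $F,G\in L^\infty$,
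\[
\lim_{N\to\infty}\E_{n\le N}\,T_1^nF\cdot T_2^{a(n)}G=\int F\,d\mu\int G\,d\mu\qquad\text{in }L^2.
\]
\end{Corollary}

\subsection{Proof ideas}

The proof in \cite{Cha} applies K\'atai's criterion to primes $p,q$ with $S_p=S_q$, and in general there are no such primes. We split $F$ along the nilfactor $\cZ_\infty$ of $T$. On $\cZ_\infty$, a form of K\'atai's argument that uses only the invariance of $\mu$ works for every $S$.

For $F$ orthogonal to $\cZ_\infty$ and $G$ measurable with respect to $\xi$, we show, roughly, that
\[
\|A_N(F,G)\|_1^2\ll h(S,\xi)-\frac1NH(\xi_{[N]}\mid\alpha_{[N]})+o(1).
\]
To do so we cut $[N]$ into dilates of sets of smooth numbers. On a typical piece, the functions $T^nF$ are close to martingale differences. A correlation on that piece therefore forces mutual information between $\xi$ and $\alpha$. The Davenport--Erd\H os theorem on sets of multiples shows that the entropies of the pieces add up to about $Nh(S,\xi)$, which limits the total mutual information. It also provides the set $\cN$. The pairing of mutual information with Hoeffding's inequality is borrowed from Tao's entropy decrement argument \cite{Tao}.

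The negative statements come from a step-by-step coupling and the Baire category theorem. The classical results that we use are stated in the appendices.

\section{Preliminaries}

\subsection{Entropy of multiplicative systems}

Fix $S$ and $\xi$, and abbreviate $h_N=h_N(S,\xi)$ and $h=h(S,\xi)$. Put
\[
\eta(n)=H(\xi_{\{n\}}\mid\xi_{[n-1]})\in[0,\log|\xi|],\qquad\text{so that}\qquad h_N=\E_{n\le N}\eta(n).
\]
Since $\xi_{d\Lambda}=S_d^{-1}\xi_\Lambda$, entropies do not change when all indices are multiplied by $d$. As $d[n-1]\subseteq[dn-1]$, it follows that $\eta(dn)\le\eta(n)$. Hence the periodic sequence $\eta_Q(n):=\eta(\gcd(n,Q))$ satisfies $\eta_Q\ge\eta$. We denote its mean value by $M(\eta_Q)$.

We shall use the standard bound
\begin{equation}\label{Rokhlin}
|h_N(S,\xi)-h_N(S,\xi')|\le H(\xi\mid\xi')+H(\xi'\mid\xi).
\end{equation}
Also, by partial summation, every bounded sequence $(a_n)$ in a normed space satisfies
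\begin{equation}\label{logces}
\lE_{n\le N}a_n=\lE_{M\le N}\E_{n\le M}a_n+o(1).
\end{equation}

\begin{Lemma}\label{DE}
We have
\[
h=\lim_{N\to\infty}\lE_{n\le N}\eta(n)=\lim_{k\to\infty}M(\eta_{k!})
\qquad\text{and}\qquad
\lim_{N\to\infty}\lE_{M\le N}|h-h_M|=0.
\]
Moreover, some set of logarithmic density one is regular for $S$.
\end{Lemma}

\begin{proof}
For $t>0$, the set $\mathcal B_t=\{n:\eta(n)<t\}$ is closed under taking multiples. The set $\{n:\eta_{k!}(n)<t\}$ consists of the multiples of those elements of $\mathcal B_t$ that divide $k!$. By Theorem~\ref{DEthm}, its density tends to the logarithmic density of $\mathcal B_t$. Integrating over $0<t\le\log|\xi|$ shows that the two limits in the first formula exist and have a common value $h'$. Since $\eta\le\eta_{k!}$ we have $h\le h'$, and \eqref{logces} gives $h'\le h$.

Thus $\lE_{M\le N}h_M\to h=\limsup h_M$, which gives the second formula.

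Finally, let $(\xi_i)$ be dense for the metric on the right of \eqref{Rokhlin}. The sequence
\[
M\longmapsto\sum_i2^{-i}\min\big(1,|h(S,\xi_i)-h_M(S,\xi_i)|\big)
\]
has logarithmic mean zero, so it tends to zero along a set of logarithmic density one. By \eqref{Rokhlin} this set is regular.
\end{proof}

\begin{Lemma}\label{poly}
Let $R_1,\dots,R_k$ be commuting transformations. Let $a_1,\dots,a_k:\N\to\Z$ be completely additive, with $|a_i(p)|\le p^C$ for some $C\ge1$. Then $S_n=R_1^{a_1(n)}\cdots R_k^{a_k(n)}$ has zero entropy.
\end{Lemma}

\begin{proof}
Let $\mathcal D$ be the set of $n$ whose prime factors are all at most $n^{1/(2Ck)}$. For $n\in\mathcal D\cap[N]$ we have $|a_i(n)|\le N^{1/(2k)}\log_2N$, so $S_n$ takes $o(N)$ values there. As $\eta(n)=0$ whenever $S_n=S_m$ for some $m<n$, the sequence $\one_{\mathcal D}\eta$ has mean zero.

By Dickman's theorem there is $\rho>0$ such that $\mathcal D\cap d\N$ has density $\rho/d$ for every $d$. Since $\eta_Q$ is a linear combination of the functions $\one_{d\N}$ with $d\mid Q$, the mean of $\one_{\mathcal D}\eta_Q$ is $\rho M(\eta_Q)$. Taking logarithmic means in $\one_{\mathcal D}\eta_Q\le\one_{\mathcal D}\eta+(\eta_Q-\eta)$ gives $\rho M(\eta_Q)\le M(\eta_Q)-h$. Letting $Q\to\infty$ through the factorials, we get $\rho h\le0$.
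\end{proof}

\begin{Remark}\label{besic}
The sequence $h_N$ need not converge. For $n=\prod p^{v_p}$ write $x^{(n)}=\prod x_p^{v_p}$ and $y^{(n)}=\prod(x_p-1)^{v_p}$. Given $\mathcal B\subseteq\N\setminus\{1\}$, let $\mathcal R$ be the quotient of $\mathbb F_2[x_2,x_3,x_5,\dots]$ by the ideal generated by the $y^{(b)}$, $b\in\mathcal B$. The $y^{(n)}$ for which $n$ has no divisor in $\mathcal B$ form a basis of $\mathcal R$, and no $x_p$ is a zero divisor.

Let $X$ be the dual group of $\mathcal R[x_2^{-1},x_3^{-1},\dots]$, let $S_n$ be dual to multiplication by $x^{(n)}$, and let $\xi$ record the value of a character at $1$. The families $(x^{(n)})_{n\le N}$ and $(y^{(n)})_{n\le N}$ have the same span. So $h_N/\log2$ is the proportion of $n\le N$ with no divisor in $\mathcal B$, and Besicovitch \cite{Bes} found $\mathcal B$ for which this has no limit.
\end{Remark}

\subsection{Pretentious eigenfunctions}

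Let $\M$ be the compact group of completely multiplicative functions $f:\N\to\mathbb S^1$. By the spectral theorem, each $G\in L^2$ has a measure $\mu_G$ on $\M$ such that
\[
\Big\|\sum_n c_nS_nG\Big\|_2^2=\int\Big|\sum_nc_nf(n)\Big|^2d\mu_G(f)
\]
for all finite sums. Write $\D(f,g)^2=\sum_p(1-\mathrm{Re}\,f(p)\overline{g(p)})/p$. For a primitive character $\chi$ put
\[
\M_\chi=\{f\in\M:\D(f,\chi n^{it})<\infty\text{ for some }t\in\R\},\qquad
V_\chi=\{G\in L^2:\mu_G(\M\setminus\M_\chi)=0\}.
\]
The set $\M_\chi$ is $\sigma$-compact. The space $V_\chi$ is closed and $S$-invariant, and $G\perp V_\chi$ if and only if $\mu_G(\M_\chi)=0$. Such spaces were studied for general actions in \cite{Fra}. The next lemma explains why the characters $n^{it}$ do not appear in \eqref{spec}.

\begin{Lemma}\label{V}
Let $S$ be pretentiously ergodic, let $\chi$ be primitive modulo $q$, and suppose $V_\chi\ne\{0\}$. Then $V_\chi$ is spanned by a function $G$ with $|G|=1$ and $S_nG=f(n)G$, where $\sum_{p:f(p)\ne\chi(p)}1/p<\infty$. In particular, $V_1$ consists of the constants.
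\end{Lemma}

\begin{proof}
Let $G\in V_\chi$. For $k>q$ let $J_{k,N}$ be the set of $n\in((1-1/k)N,N]$ coprime to $k!$. Pretentious ergodicity and inclusion--exclusion give $\E_{n\in J_{k,N}}S_n|G|\to\|G\|_1$ in $L^2$ as $N\to\infty$. By the pointwise triangle inequality,
\[
\|G\|_1^2\ge\limsup_{N\to\infty}\big\|\E_{n\in J_{k,N}}\overline\chi(n)S_nG\big\|_2^2
=\limsup_{N\to\infty}\int\big|\E_{n\in J_{k,N}}f(n)\overline\chi(n)\big|^2d\mu_G(f).
\]
If $\D(f,\chi n^{it})<\infty$, then Theorem~\ref{Halasz} gives
\[
\lim_{N\to\infty}\big|\E_{n\in J_{k,N}}f(n)\overline\chi(n)\big|
=\Big|\frac{1-(1-1/k)^{1+it}}{(1+it)/k}\Big|\prod_{p>k}\frac{1-1/p}{|1-f(p)\overline\chi(p)p^{-1-it}|},
\]
which tends to $1$ as $k\to\infty$. By bounded convergence $\|G\|_1\ge\|G\|_2$, so $|G|$ is constant.

Given $G,G'\in V_\chi$, apply this to $G$, $G'$, $G+G'$ and $G+iG'$ to see that $G'\overline G$ is constant. Hence $V_\chi$ is one-dimensional, and it is spanned by a unimodular eigenfunction $G$ whose eigenvalue $f$ satisfies $\D(f,\chi n^{it})<\infty$ for some $t$. In particular, $V_1$ consists of the constants.

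With $j=\varphi(q)$ we have $\D(f^j,n^{ijt})<\infty$, so $G^j\in V_1$ and $f^j=1$. This forces $t=0$. As $f(p)$ and $\chi(p)$ are $j$-th roots of unity for $p\nmid q$, the lemma follows from $\D(f,\chi)<\infty$.
\end{proof}

\begin{Lemma}\label{local}
Let $T$ be ergodic and $S$ pretentiously ergodic. If \eqref{spec} holds, then \eqref{JE} holds for all $F\in\Hrat$ and $G\in L^\infty$. If \eqref{spec} fails, then there are $F,G\in L^\infty$ with $\int F\,d\mu=0$ such that $A_N(F,G)$ converges to a non-zero function.
\end{Lemma}

\begin{proof}
If $\sum_p\|S_pG-\chi(p)G\|_2^2/p<\infty$, then $G\in V_\chi$ by Tonelli's theorem. Together with Lemma~\ref{V}, this shows that a reduced fraction $r/q\in(0,1)$ lies in $\spr(S)$ if and only if $V_\chi\neq\{0\}$ for some primitive $\chi$ modulo $q$.

Assume \eqref{spec}. Since $\|A_N(F,G)\|_2\le\|F\|_2\|G\|_\infty$, we may suppose that $TF=e(r/q)F$ with $(r,q)=1$ and $|F|=1$. By the mean ergodic theorem we may suppose that $\int G\,d\mu=0$, so $G\perp V_1$. The eigenvalues of $T$ form a group, so $1/q'\in\srat(T)$ for every divisor $q'>1$ of $q$. Hence $\mu_G(\M_\chi)=0$ for every primitive $\chi$ whose conductor divides $q$. By Lemma~\ref{twist}(i) and bounded convergence,
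\[
\|A_N(F,G)\|_2^2=\int|\E_{n\le N}f(n)e(rn/q)|^2\,d\mu_G(f)\longrightarrow0.
\]

Now let $r/q\ne0$ lie in both spectra. Take a unimodular $F$ with $TF=e(r/q)F$, and take $G$ and $f$ from Lemma~\ref{V}. Then $A_N(F,G)=FG\cdot\E_{n\le N}f(n)e(rn/q)$, which has a non-zero limit by Lemma~\ref{twist}(ii).
\end{proof}

\subsection{An orthogonality criterion}

Let $\cP$ be a non-empty set of primes not exceeding $N$. Put $L=\sum_{p\in\cP}1/p$, and let $\omega_\cP(n)$ count the primes of $\cP$ that divide $n$. The Tur\'an--Kubilius inequality states that $\E_{n\le N}|\omega_\cP(n)-L|^2\ll L$. For $|F|,|G|\le1$ it gives
\begin{equation}\label{TK}
\|A_N(F,G)\|_1\le\frac1{LN}\sum_{p\in\cP}\Big\|\sum_{n\le N/p}T^{pn}F\cdot S_{pn}G\Big\|_1+O(L^{-1/2}).
\end{equation}
The next lemma adapts the criterion of K\'atai \cite{Kat} and Bourgain, Sarnak and Ziegler \cite{BSZ}.

\begin{Lemma}\label{Katai}
Let $F\in L^\infty$, and suppose that for all distinct primes $p,q$,
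\begin{equation}\label{pq}
\lim_{N\to\infty}\int\Big|\E_{n\le N}F(T^{pn}S_p^{-1}x)\overline{F(T^{qn}S_q^{-1}x)}\Big|\,d\mu(x)=0.
\end{equation}
Then $\|A_N(F,G)\|_2\to0$ for every $G\in L^\infty$.
\end{Lemma}

\begin{proof}
Assume $|F|,|G|\le1$ and fix a finite $\cP$. In the $p$-th norm in \eqref{TK}, replace $x$ by $S_p^{-1}x$. For suitable unimodular functions $c_p$, depending on $N$, the sum over $p$ becomes
\[
\int\sum_{n\le N}G(S_nx)\sum_{p\in\cP,\ p\le N/n}c_p(x)F(T^{pn}S_p^{-1}x)\,d\mu(x).
\]
Apply the Cauchy--Schwarz inequality in $(x,n)$ and expand the square. The diagonal terms contribute at most $LN$, and the others contribute $o(N)$ by \eqref{pq}. So the sum is at most $N^{1/2}(LN+o(N))^{1/2}$, and $\limsup\|A_N(F,G)\|_1\ll L^{-1/2}$. Since $L$ can be arbitrarily large and the averages are bounded, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{char}}

In this section $T$ is ergodic and $S$ is an arbitrary multiplicative action. The factor $\cZ_\infty$ is described in Appendix~\ref{appE}.

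\subsection{The nilfactor}

The commutator computation below goes back to Frantzikinakis and Host \cite{FH17}; see also \cite{FFKL}.

\begin{Proposition}\label{nil}
If $F\in L^2(\cZ_\infty)$ is orthogonal to $\Hrat$, then $\|A_N(F,G)\|_2\to0$ for all $G\in L^\infty$.
\end{Proposition}

\begin{proof}
The functions $F$ satisfying the conclusion form a closed subspace of $L^2$. Let $(Y=\sG/\Gamma,\tau)$ be a nilsystem factor of $T$, presented as in Theorem~\ref{nilfacts}. Fourier expansion along the fibres of the maps $\sG/\sG_{s+1}\Gamma\to\sG/\sG_s\Gamma$ shows that $L^2(Y)$ is spanned by functions of two kinds:
\begin{itemize}
\item characters of $Z=\sG/\sG_2\Gamma$;
\item for $s\ge2$, continuous functions $\Phi$ on $\sG/\sG_{s+1}\Gamma$ with $\Phi(uy)=\psi(u)\Phi(y)$ for $u\in\sG_s$, where $\psi$ is a non-trivial character of $\sG_s$.
\end{itemize}
Each of these is either a rational eigenfunction or has a spectral measure without rational atoms, in which case it is orthogonal to $\Hrat$. By Theorem~\ref{HK}, Lemma~\ref{Katai} and bounded convergence, it suffices to show that every $\Phi$ of the latter type satisfies
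\begin{equation}\label{nilpq}
\lim_{N\to\infty}\E_{n\le N}\Phi(\tau^{pn}y)\overline{\Phi(\tau^{qn}y')}=0
\end{equation}
for all distinct primes $p,q$ and \emph{all} $y,y'\in Y$. This is clear for an irrational eigenfunction. So let $\Phi$ be of the second kind. Passing to a quotient, we may assume that $\sG_{s+1}$ is trivial.

The orbit of $(y,y')$ under $(\tau^p,\tau^q)$ equidistributes in its closure $\sH\cdot(y,y')$ for an $\sH$-invariant measure $\nu$. Here $\sH$ is a closed subgroup of $\sG\times\sG$ containing $(\tau^p,\tau^q)$. Since $\tau$ generates a dense subgroup of $Z$, the image of $\sH$ in $Z\times Z$ is $\{(z^p,z^q):z\in Z\}$.

A surjective homomorphism of second countable Lie groups is surjective on Lie algebras, and $Z$ has the same Lie algebra as $\sG/\sG_2$. Consequently $\sH$ meets $g^p\sG_2\times g^q\sG_2$ whenever $g$ lies on a one-parameter subgroup of $\sG$. The elements $g$ with this property form a subgroup, which contains $\tau$ and the identity component. Hence every $g\in\sG$ has the property.

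The $s$-fold commutator is a multilinear map $(\sG/\sG_2)^s\to\sG_s$ whose values generate $\sG_s$. Taking $s$-fold commutators in $\sH$, we find that $(u^{p^s},u^{q^s})\in\sH$ for every $u\in\sG_s$. Thus $\int\Phi\otimes\overline\Phi\,d\nu$ is unchanged on multiplication by $\psi(u)^{p^s-q^s}$. As $\sG_s$ is connected, $\psi$ maps onto the circle, so the integral vanishes. This is \eqref{nilpq}.
\end{proof}

\subsection{An entropy inequality}

Write $I(\beta;\zeta)=H(\beta)-H(\beta\mid\zeta)$ for mutual information. The first lemma is a standard decoupling estimate; compare \cite{Tao,XR}.

\begin{Lemma}\label{decouple}
Let $\beta,\zeta$ be partitions. Let $D_1,\dots,D_k$ be real, $\beta$-measurable martingale differences with $|D_i|\le2$. Let $G_1,\dots,G_k$ be real and $\zeta$-measurable with $|G_i|\le1$. Then
\[
\Big\|\sum_{i\le k}D_iG_i\Big\|_1\le\sqrt{8k\big(I(\beta;\zeta)+\log2\big)}.
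\]
\end{Lemma}

\begin{proof}
For atoms $B\in\beta$ and $C\in\zeta$, let $\Psi(B,C)=|\sum_iD_i(B)G_i(C)|$. For each $C$ and each $\lambda>0$, the Azuma--Hoeffding bound gives $\sum_B\mu(B)e^{\lambda\Psi(B,C)}\le2e^{2k\lambda^2}$. By Jensen's inequality,
\[
\lambda\Big\|\sum_iD_iG_i\Big\|_1-I(\beta;\zeta)
=\sum_{B,C}\mu(B\cap C)\log\frac{e^{\lambda\Psi(B,C)}\mu(B)\mu(C)}{\mu(B\cap C)}\le\log2+2k\lambda^2.
\]
Now optimise in $\lambda$.
\end{proof}

An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if none of them is.

\begin{Proposition}\label{ineq}
Let $\alpha,\xi$ be partitions and let $\eps>0$. Let $F,G$ be real functions bounded by $1$, with $\E(F\mid\cZ_\infty)=0$ and $G$ measurable with respect to $\xi$. Then there are $y$, $M_0$ and a sequence $\gamma:\N\to[0,1]$ of mean value zero such that, for all $M\ge M_0$ and all $y$-rough $\ell$,
\begin{multline*}
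\big\|\E_{n\le M}T^{\ell n}F\cdot S_{\ell n}G\big\|_1\le2\|F-\E(F\mid\alpha)\|_1+\E_{n\le M}\gamma(\ell n)\\
+3\Big(h(S,\xi)-\frac1MH(\xi_{\ell[M]}\mid\alpha_{\ell[M]})+\eps\Big)^{1/2}.
\end{multline*}
\end{Proposition}

\begin{proof}
By Lemma~\ref{DE}, choose $Q$ with $M(\eta_Q)<h+\eps/3$. Then choose $y\ge Q$ with $\prod_{p\le y}(1-1/p)<\eps/3$. For $y$-rough $d\le M$, let $\Lambda_d$ be the set of $y$-smooth $m\le M/d$. The sets $d\Lambda_d$ partition $[M]$, and for large $M$ there are at most $\eps M/3$ of them.

\smallskip
\emph{Step 1: the total mutual information.}
Let $m\in\Lambda_d$ and $g=\gcd(m,Q)=\gcd(dm,Q)$. The integers $jm/g$ with $1\le j<g$ are $y$-smooth and less than $m$, so they lie in $\Lambda_d$. Therefore
\[
H(\xi_{\{m\}}\mid\xi_{\Lambda_d\cap[m-1]})\le H(\xi_{\{m\}}\mid\xi_{(m/g)[g-1]})=\eta(g)=\eta_Q(dm).
\]
By the chain rule and dilation invariance, $\sum_dH(\xi_{\ell d\Lambda_d})\le\sum_{n\le M}\eta_Q(n)$. On the other hand, subadditivity gives $\sum_dH(\xi_{\ell d\Lambda_d}\mid\alpha_{\ell[M]})\ge H(\xi_{\ell[M]}\mid\alpha_{\ell[M]})$. Hence, for $M$ larger than some $M_0$ independent of $\ell$,
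\begin{equation}\label{info}
\sum_d\big(I(\xi_{\ell d\Lambda_d};\alpha_{\ell[M]})+\log2\big)\le M(h+\eps)-H(\xi_{\ell[M]}\mid\alpha_{\ell[M]}).
\end{equation}

\emph{Step 2: the sequence $\gamma$.}
For $m,d\in\N$ put
\[
\gamma_m(d)=\big\|\E(T^{md}F\mid\alpha_{d[m-1]})\big\|_1
=\sum_{B_1,\dots,B_{m-1}\in\alpha}\Big|\int T^{md}F\prod_{j<m}T^{jd}\one_{B_j}\,d\mu\Big|.
\]
By Theorem~\ref{HK}, each $\gamma_m$ has mean value zero. Define $\gamma(md)=\gamma_m(d)$ for $m$ smooth and $d$ rough. Then
\[
\E_{n\le N}\gamma(n)\le\sum_{m\ y\text{-smooth}}\frac1m\cdot\frac mN\sum_{d\le N/m}\gamma_m(d).
\]
This tends to zero by dominated convergence, because the reciprocals of the $y$-smooth numbers are summable.

\smallskip
\emph{Step 3: martingales.}
Let $F'=\E(F\mid\alpha)$. Fix $d$, and for $m\in\Lambda_d$ set
\[
D_m=T^{\ell dm}F'-\E(T^{\ell dm}F'\mid\alpha_{\ell d[m-1]}).
\]
Listed in increasing order of $m$, these are martingale differences. They are bounded by $2$ and are $\alpha_{\ell[M]}$-measurable. Since $\ell d$ is rough, we also have
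\[
\|T^{\ell dm}F-D_m\|_1\le2\|F-F'\|_1+\gamma(\ell dm).
\]
Lemma~\ref{decouple} gives
\[
\Big\|\sum_{m\in\Lambda_d}D_m\cdot S_{\ell dm}G\Big\|_1\le\sqrt{8|\Lambda_d|\big(I(\xi_{\ell d\Lambda_d};\alpha_{\ell[M]})+\log2\big)}.
\]
Sum over $d$, using the Cauchy--Schwarz inequality, the identity $\sum_d|\Lambda_d|=M$ and \eqref{info}. Dividing by $M$ completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

Since $\Hrat\subseteq L^2(\cZ_\infty)$, Proposition~\ref{nil} applies to $\E(F\mid\cZ_\infty)$. By linearity and approximation we may therefore assume that $F$, $G$ and $\xi$ are as in Proposition~\ref{ineq}. It then suffices to prove convergence in $L^1$.

\smallskip
\emph{$S$ has zero entropy.} Proposition~\ref{ineq} with $\ell=1$ gives
\[
\limsup\|A_N(F,G)\|_1\le2\|F-\E(F\mid\alpha)\|_1+3\sqrt\eps,
\]
and the right-hand side can be made arbitrarily small.

\smallskip
\emph{$T$ has zero entropy.} We have $H(\xi_{[N]}\mid\alpha_{[N]})\ge Nh_N-H(\alpha_{[N]})=Nh_N-o(N)$. So the same bound holds along any set on which $h_N\to h$. This proves (ii).

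\smallskip
\emph{Hypothesis \textup{(a)}.} The functions $F_p=F\circ S_p^{-1}$ are orthogonal to the eigenfunctions of $T$, because $S_p$ preserves each eigenspace. The average in \eqref{pq} equals $\E_{n\le N}T^{pn}F_p\cdot T^{qn}\overline{F_q}$, which tends to zero by Theorem~\ref{HK}. Lemma~\ref{Katai} applies.

\smallskip
\emph{Hypothesis \textup{(b)}.} Let $\alpha$ belong to the given sequence, with exponent $\theta\le1$. Fix $\eps>0$ and $0<\delta<\theta/2$. We use \eqref{TK} with the primes in $[N^\delta,N^{\theta/2}]$, for which $L=\log(\theta/2\delta)+o(1)$. To the $p$-th term we apply Proposition~\ref{ineq} with $\ell=p$ and $M=M_p:=\lfloor N/p\rfloor$. Uniformly in $p$,
\[
H(\xi_{p[M_p]}\mid\alpha_{p[M_p]})\ge M_ph_{M_p}-H(\alpha_{[N]})=M_p(h_{M_p}-o(1)).
\]
Since $\omega_\cP(n)\le1/\delta$ for $n\le N$, the terms involving $\gamma$ contribute at most $(L\delta)^{-1}\E_{n\le N}\gamma(n)=o(1)$. By concavity of the square root, for large $N$,
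\begin{equation}\label{caseb}
\|A_N(F,G)\|_1\le2\|F-\E(F\mid\alpha)\|_1+3\Big(2\eps+\frac1L\sum_{p\in\cP}\frac{|h-h_{M_p}|}p\Big)^{1/2}+O(L^{-1/2})+o(1).
\end{equation}

It remains to show that the sum over $p$ tends to zero. Let $w_j=\max_{2^j\le M<2^{j+1}}|h-h_M|$. For $M\le M'$ we have $|h_M-h_{M'}|\le(1-M/M')\log|\xi|$. So $w_j>\kappa$ implies $\sum_{2^j\le M<2^{j+2}}|h-h_M|/M\gg_{\kappa,\xi}1$, and Lemma~\ref{DE} yields $\E_{j\le J}w_j\to0$. By Chebyshev's bound, the primes $p\in\cP$ with $2^j\le M_p<2^{j+1}$ have reciprocal sum $O(1/(\delta\log N))$. Hence
\[
\sum_{p\in\cP}\frac{|h-h_{M_p}|}p\ll\frac1{\delta\log N}\sum_{j\le\log_2N}w_j\longrightarrow0.
\]
In \eqref{caseb} let $N\to\infty$, then let $\eps,\delta\to0$, and finally refine $\alpha$. \qed

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

\subsection{Two actions of positive entropy}

\begin{Proposition}\label{converse}
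Let $(X,\mu)$ be non-atomic. Let $T$ be ergodic, and let both $T$ and $S$ have positive entropy. Then there are sets $A,B$ such that, for a residual set of $\phi\in\mathrm{Aut}(X,\mu)$,
\[
\limsup_{N\to\infty}\Delta_N(\phi)>0,\qquad\text{where}\quad
\Delta_N(\phi)=\lE_{n\le N}\,\mu(\phi^{-1}T^{-n}B\cap S_n^{-1}A)-\mu(A)\mu(B).
\]
\end{Proposition}

\begin{proof}
By subadditivity there is a set $A$ such that $\xi=\{A,A^c\}$ has $h=h(S,\xi)>0$. By Sinai's theorem there is a set $B$, with $b=\mu(B)\in(0,1/2]$, whose iterates $T^{-n}B$ are independent. Put $Y_n=S_n\one_A$ and $B_n=T^n\one_B$.

For each $K$, the set of $\phi$ such that $\Delta_N(\phi)>bh^2/4$ for some $N\ge K$ is open in the weak topology. By Baire's theorem it suffices to show that it is dense. So fix $\phi_0$ and a function $W$ with finitely many values, and put $W'=W\circ\phi_0$. We must find a $\phi$ in that set with $W\circ\phi=W'$.

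On an auxiliary space, with expectation $\mathbf E$, take independent variables $W^*,U_1,U_2,\dots$. Here $W^*$ has the law of $W$, and the $U_n$ are uniform on $[0,1]$. Define recursively
\[
Y_n^*=\one_{U_n\le u_n},\qquad B_n^*=\one_{U_n\le v_n}.
\]
In this formula $u_n$ is the conditional probability that $Y_n=1$ given $(W',Y_{<n})$, evaluated at $(W^*,Y^*_{<n})$. Likewise, $v_n$ is the conditional probability that $B_n=1$ given $(W,B_{<n})$, evaluated at $(W^*,B^*_{<n})$. Then $(W^*,Y^*)$ has the law of $(W',Y)$, and $(W^*,B^*)$ has the law of $(W,B)$.

Since $\min(u,b)-bu\ge bu(1-u)$ for $u\in[0,1]$, we have
\[
\mathbf E(B_n^*Y_n^*)-b\mu(A)=\mathbf E\big(\min(u_n,v_n)-bu_n\big)\ge b\,\mathbf E\big(u_n(1-u_n)\big)-\mathbf E|v_n-b|.
\]
By the chain rule, the series $\sum_nI(B_n;W\mid B_{<n})$ and $\sum_nI(Y_n;W'\mid Y_{<n})$ are bounded by $H(W)$, so their terms tend to zero. As the $B_n$ are independent, Pinsker's inequality gives $\mathbf E|v_n-b|\to0$. Also, if $\mathrm h(u)$ is the binary entropy function, then $\mathbf E\,\mathrm h(u_n)=H(Y_n\mid W',Y_{<n})=\eta(n)-o(1)$. The elementary bound $\mathrm h(u)^2\le2u(1-u)$ now yields
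\[
\mathbf E(B_n^*Y_n^*)-b\mu(A)\ge\tfrac b2\,\eta(n)^2-o(1).
\]
By Lemma~\ref{DE} and convexity, the logarithmic average of the left-hand side over $[N]$ exceeds $bh^2/4$ for some $N\ge K$.

Finally, split each atom of the partition generated by $(W',Y_1,\dots,Y_N)$ into pieces whose measures are the probabilities of the corresponding values of $(W^*,Y^*_{\le N},B^*_{\le N})$. Do the same for $(W,B_1,\dots,B_N)$. Let $\phi$ map each piece of the first family onto the matching piece of the second. Both steps are possible because $\mu$ is non-atomic. Then $W\circ\phi=W'$ and $\mu(\phi^{-1}T^{-n}B\cap S_n^{-1}A)=\mathbf E(B_n^*Y_n^*)$ for $n\le N$, as required.
\end{proof}

\subsection{Proof of the main theorems}

We first record three facts, for $T$ ergodic and $S$ pretentiously ergodic.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that \eqref{spec} holds. Split $F$ into its components in $\Hrat$ and $\Hrat^\perp$. By Lemma~\ref{local}, \eqref{JE} holds along any set of $N$ along which the conclusion of Theorem~\ref{char} holds.
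\item Suppose that \eqref{spec} fails. By Lemma~\ref{local} and \eqref{logces}, \eqref{JE} fails for both Ces\`aro and logarithmic averages.
\item Suppose that $S$ has positive entropy. As $S$ has no non-constant invariant functions, $(X,\mu)$ is finite or non-atomic, and positive entropy excludes the first option. If $T$ also has positive entropy, take $\phi$, $A$ and $B$ from Proposition~\ref{converse}. Then \eqref{JE} fails for $\phi^{-1}T\phi$, $F=\one_{\phi^{-1}B}$ and $G=\one_A$ with logarithmic averages, and hence also with Ces\`aro averages.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) follows from (1), (2) and Theorem~\ref{char}(i). For (ii), apply (3) to any Bernoulli transformation of the non-atomic space $(X,\mu)$. Its conjugates have rational spectrum $\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cN$ be the regular set given by Lemma~\ref{DE}. Condition (i) is invariant under conjugating $T$, so it implies (ii) by (1) and Theorem~\ref{char}. Since $\cN$ has logarithmic density one, (ii) implies (iii) by \eqref{logces}. Finally, (iii) implies (i) by (2) and (3).
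\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Combine (1) and (2) with Theorem~\ref{char}, using part (i) in cases (a) and (b), and part (ii) in case (c).
\end{proof}

\subsection{Proof of Corollary \ref{sopfr}}

The action $S_n=T_2^{a(n)}$ has zero entropy by Lemma~\ref{poly}. Let $f_\beta(n)=e(\beta a(n))$, so that $f_\beta(p)=e(\beta p)$. We claim that, for $\beta\in(0,1)$, the function $f_\beta$ lies in no $\M_\chi$.

If $\beta$ is irrational, Vinogradov's theorem gives $\sum_{p\le x}e(\beta p)\overline\chi(p)=o(\pi(x))$. By partial summation, $\sum_{p\le x}e(\beta p)\overline\chi(p)p^{-1-it}=o(\log\log x)$ for each $t$, which proves the claim in this case. If $\beta$ is rational, let $q$ be a common multiple of its denominator and the modulus of $\chi$. The primes $p\equiv1\pmod q$ contribute $\sum(1-\mathrm{Re}\,e(\beta)p^{-it})/p$ to $\D(f_\beta,\chi n^{it})^2$. This diverges for $t=0$ because $e(\beta)\ne1$. It diverges for $t\neq0$ because $\sum_{p\equiv1\,(q)}p^{-1-it}$ converges.

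If $\int G\,d\mu=0$, then $\mu_G$ is the image under $\beta\mapsto f_\beta$ of the $T_2$-spectral measure of $G$, which has no atom at $0$. So $\mu_G(\M_\chi)=0$ for every $\chi$. By Theorem~\ref{Halasz}, $S$ is pretentiously ergodic. Also $V_\chi=\{0\}$ for $\chi\neq1$, so $\spr(S)=\{0\}$. Theorem~\ref{A}(i) now applies. \qed

\appendix

\section{Facts from ergodic theory}\label{appE}

For an ergodic $T$, let $\cZ_\infty$ be the factor generated by the Host--Kra factors $\cZ_k$, $k\ge1$. The factor $\cZ_1$ is generated by the eigenfunctions.

\begin{Theorem}[\cite{HK05}, {\cite[Section 4]{BHK}}, \cite{HK18}]\label{HK}
Let $T$ be ergodic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions that are measurable with respect to some nilsystem factor are dense in $L^2(\cZ_\infty)$.
\item If $F_1,\dots,F_m\in L^\infty$ and $\E(F_m\mid\cZ_\infty)=0$, then $\E_{d\le D}\big|\int\prod_{j\le m}T^{jd}F_j\,d\mu\big|\to0$.
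\item If $F_1,F_2\in L^\infty$, $\E(F_1\mid\cZ_1)=0$ and $p\neq q$ are positive integers, then $\E_{n\le N}T^{pn}F_1\cdot T^{qn}F_2\to0$ in $L^2$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[\cite{Lei}, {\cite[Section 4]{BHK}}, \cite{HK18}]\label{nilfacts}
In any nilsystem $(\sG/\Gamma,\tau)$, the orbit closure of a point $y$ has the form $\sH y$ for a closed subgroup $\sH\ni\tau$. The orbit equidistributes for the $\sH$-invariant probability measure on $\sH y$.

An ergodic nilsystem can be presented so that $\sG$ is generated by $\tau$ and its identity component. In that case the terms $\sG_s$, $s\ge2$, of the lower central series are closed and connected, the subgroups $\sG_s\Gamma$ are closed, and $\sG/\sG_2\Gamma$ is the Kronecker factor.
\end{Theorem}

We also use Sinai's theorem \cite{Gla}: an ergodic transformation has every Bernoulli shift of smaller entropy as a factor.

\section{Facts from number theory}

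\begin{Theorem}[Davenport and Erd\H os \cite{DE}]\label{DEthm}
Let $\mathcal B\subseteq\N$ be closed under taking multiples. Then $\mathcal B$ has a logarithmic density. It equals the limit, as $k\to\infty$, of the density of the set of multiples of $\mathcal B\cap[k]$.
\end{Theorem}

\begin{Theorem}[Hal\'asz; see {\cite[Chapter 6]{Ell}}]\label{Halasz}
Let $g$ be completely multiplicative with $|g|\le1$. If $\D(g,n^{it})=\infty$ for all $t\in\R$, then $\E_{n\le N}g(n)\to0$. If $\D(g,n^{it})<\infty$, then
\[
\E_{n\le N}g(n)=\frac{N^{it}}{1+it}\prod_{p\le N}\Big(1-\frac1p\Big)\Big(1-\frac{g(p)}{p^{1+it}}\Big)^{-1}+o(1).
\]
\end{Theorem}

Recall also that a Dirichlet character $\psi$ satisfies $\D(\psi,n^{it})<\infty$ only when $\psi$ is principal and $t=0$. The last lemma is classical; compare \cite[Section 4]{Cha}.

\begin{Lemma}\label{twist}
Let $f\in\M$ and $(r,q)=1$.
\begin{enumerate}[label=\textup{(\roman*)}]
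\item If $f\notin\M_\chi$ for every primitive $\chi$ whose conductor divides $q$, then $\E_{n\le N}f(n)e(rn/q)\to0$.
\item If $\chi$ is primitive modulo $q$ and $\sum_{p:f(p)\ne\chi(p)}1/p<\infty$, then $\E_{n\le N}f(n)e(rn/q)$ has a non-zero limit.
\end{enumerate}
\end{Lemma}

\begin{proof}
Sorting $n$ according to $d=\gcd(n,q)$ and expanding in characters gives
\[
\E_{n\le N}f(n)e(rn/q)=\sum_{d\mid q}\frac{f(d)}d\sum_{\psi\bmod q/d}c_\psi\,\E_{m\le N/d}f(m)\overline\psi(m)+o(1),
\]
where $c_\psi=\varphi(q/d)^{-1}\sum_{a\bmod q/d}\psi(a)e(rad/q)$. In case (i) every term tends to zero by Theorem~\ref{Halasz}. In case (ii) the same is true of every term except the one with $d=1$ and $\psi=\chi$. For that term $|c_\chi|=\sqrt q/\varphi(q)$, and the Euler product in Theorem~\ref{Halasz}, with $t=0$, converges absolutely to a non-zero value.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ber} D.~Berend, Joint ergodicity and mixing, \emph{J. Analyse Math.} 45 (1985), 255--284.
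\bibitem{BHK} V.~Bergelson, B.~Host and B.~Kra, Multiple recurrence and nilsequences, \emph{Invent. Math.} 160 (2005), 261--303.
\bibitem{BR} V.~Bergelson and F.~K.~Richter, Dynamical generalizations of the prime number theorem and disjointness of additive and multiplicative semigroup actions, \emph{Duke Math. J.} 171 (2022), 3133--3200.
\bibitem{Bes} A.~S.~Besicovitch, On the density of certain sequences of integers, \emph{Math. Ann.} 110 (1935), 336--341.
\bibitem{BSZ} J.~Bourgain, P.~Sarnak and T.~Ziegler, Disjointness of Moebius from horocycle flows, in \emph{From Fourier Analysis and Number Theory to Radon Transforms and Geometry}, Springer, 2013, 67--83.
\bibitem{Cha} D.~Charamaras, Mean value theorems in multiplicative systems and joint ergodicity of additive and multiplicative actions, arXiv:2403.13744.
\bibitem{CKT} D.~Charamaras, A.~Koutsogiannis and K.~Tsinas, Multiple ergodic averages for commuting multiplicative actions, arXiv:2609.00405.
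\bibitem{DE} H.~Davenport and P.~Erd\H os, On sequences of positive integers, \emph{Acta Arith.} 2 (1936), 147--151.
\bibitem{Ell} P.~D.~T.~A.~Elliott, \emph{Probabilistic Number Theory I}, Springer, 1979.
\bibitem{FFKL} L.~Flaminio, K.~Fr\k{a}czek, J.~Ku{\l}aga-Przymus and M.~Lema\'nczyk, Approximate orthogonality of powers for ergodic affine unipotent diffeomorphisms on nilmanifolds, \emph{Studia Math.} 244 (2019), 43--97.
\bibitem{Fra} N.~Frantzikinakis, Decomposition results for multiplicative actions and applications, arXiv:2503.15175.
\bibitem{FH17} N.~Frantzikinakis and B.~Host, Higher order Fourier analysis of multiplicative functions and applications, \emph{J. Amer. Math. Soc.} 30 (2017), 67--157.
\bibitem{FH18} N.~Frantzikinakis and B.~Host, The logarithmic Sarnak conjecture for ergodic weights, \emph{Ann. of Math.} 187 (2018), 869--931.
\bibitem{FH23} N.~Frantzikinakis and B.~Host, Multiple recurrence and convergence without commutativity, arXiv:2111.01518.
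\bibitem{Gla} E.~Glasner, \emph{Ergodic Theory via Joinings}, American Mathematical Society, 2003.
\bibitem{HK05} B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005), 397--488.
\bibitem{HK18} B.~Host and B.~Kra, \emph{Nilpotent Structures in Ergodic Theory}, American Mathematical Society, 2018.
\bibitem{Kat} I.~K\'atai, A remark on a theorem of H.~Daboussi, \emph{Acta Math. Hungar.} 47 (1986), 223--225.
\bibitem{Kus} A.~G.~Kushnirenko, On metric invariants of entropy type, \emph{Russian Math. Surveys} 22 (1967), no.~5, 53--61.
\bibitem{Lei} A.~Leibman, Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 201--213.
\bibitem{Tao} T.~Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, \emph{Forum Math. Pi} 4 (2016), e8.
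\bibitem{Xiao} R.~Xiao, Some ergodic theorems involving Omega function and their applications, arXiv:2412.03852.
\bibitem{XR} A.~Xu and M.~Raginsky, Information-theoretic analysis of generalization capability of learning algorithms, \emph{Advances in Neural Information Processing Systems} 30 (2017).
\end{thebibliography}

\end{document}
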